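\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\G}{\mathrm{GL}_2}
\newcommand{\Mat}{\mathrm M_2}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Tay}{\operatorname{Tay}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
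\newcommand{\scrC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cyc}{\mathrm{cyc}}

\title[The Eisenstein--Kronecker modular symbol]
{Partial Fractions and the Eisenstein--Kronecker Modular Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pa\c{s}ol's theorem that products of two
Eisenstein--Kronecker series define a $\G(\Q)$-modular symbol.
As a function on the elliptic curve, the weight-one series has the
reciprocals of the nonzero periods as its Fourier coefficients.
A partial fraction identity among these coefficients, followed by one
Taylor expansion, gives the cyclic Manin relation with an explicit
remainder.  The same calculation covers every weight, every level, and
every torsion parameter, including zero.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the existence of the modular symbol $\Phi$
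constructed by Pa\c{s}ol \cite[Theorem~1.1]{Pasol}.  The substance of
that theorem is a three-term relation among products of Eisenstein
series.  We derive it from the identity
\begin{equation}\label{eq:partial}
 \frac1{xy}+\frac1{yz}+\frac1{zx}=0\qquad(x+y+z=0).
\end{equation}
Summing \eqref{eq:partial} over a lattice is not legitimate, because the
sums do not converge absolutely.  We apply it instead to individual
Fourier coefficients of an integrable function, so that no series has
to be rearranged.

Put
\[
 \Delta_0=\Div^0(\mathbf P^1(\Q)),\qquad D_\infty=[\infty]-[0].
\]
For $\tau$ in the upper half-plane $\Hh$ and $v\in\R^2$, write
$\tau_v=v_1\tau+v_2$.  To a lattice coset $V\subset\Q^2$ attach
\begin{equation}\label{eq:E}
 E_{k,V}=\sum_{0\ne v\in V}\tau_v^{-k}|\tau_v|^{-2s}\Big|_{s=0},
 \qquad
 E_V(X)=\sum_{k\ge1}E_{k,V}\,(-X)^{k-1},
\end{equation}
where $s=0$ is reached by analytic continuation.  When $V=a+\Z^2$ we
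write $E_{k,a}$ and $E_a(X)$.  Let $\cH$ denote algebraic holomorphic
projection, taken modulo Eisenstein series and applied to each
coefficient of a power series.  Viewing a matrix as a pair of columns,
one obtains a distribution $\mu\in\Dist(\Mat(\Q),\scrC_2)$ from
\begin{equation}\label{eq:mu}
 \mu(V_1\times V_2)=\cH\bigl(E_{V_1}(X)E_{V_2}(Y)\bigr).
\end{equation}
Section~\ref{sec:series} recalls the map $\cH$, the module $\scrC_2$, and
the action of $\G(\Q)$.  A $\G(\Q)$-modular symbol is an equivariant
homomorphism with source $\Delta_0$.

\begin{theorem}[Pa\c{s}ol]\label{thm:main}
Exactly one $\G(\Q)$-modular symbol
\[
 \Phi:\Delta_0\longrightarrow\Dist(\Mat(\Q),\scrC_2)
\]
takes the value $\mu$ at $D_\infty$.
\end{theorem}

We deduce this from an identity that holds before projection.  For
$\ell\in\Z^2$ and $u\in\R^2$, put
$\chi_\ell(u)=e^{2\pi i(\ell_1u_2-\ell_2u_1)}$, and let
$\delta_k=\partial_\tau+k/(\tau-\bar\tau)$ be the raising operator.  For
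$a\in N^{-1}\Z^2/\Z^2$, put $\epsilon_a=1$ if $a=0$ and $\epsilon_a=0$
otherwise, and define
\begin{equation}\label{eq:G}
 \begin{aligned}
 F_a&=\frac1{N^2}\sum_{\ell\in(\Z/N\Z)^2}\chi_\ell(a)E_{2,\ell/N},\\
 G_a(X)&=F_a+2\pi i\sum_{n\ge1}(\delta_nE_{n,a})\frac{(-X)^n}{n}.
 \end{aligned}
\end{equation}

\begin{theorem}\label{thm:identity}
Let $N\ge1$, let $a,b,c\in N^{-1}\Z^2/\Z^2$ satisfy $a+b+c=0$, and put
$Z=-X-Y$.  For every $\tau\in\Hh$,
\begin{equation}\label{eq:identity}
 \sum_{\cyc}\Bigl(\frac{\epsilon_a}{X}+E_a(X)\Bigr)
            \Bigl(\frac{\epsilon_b}{Y}+E_b(Y)\Bigr)
 =G_a(X)+G_b(Y)+G_c(Z)
\end{equation}
in $\C[[X,Y]][1/(XYZ)]$.  The sum runs over the three cyclic permutations
of $(a,X)$, $(b,Y)$, $(c,Z)$.
\end{theorem}

The coefficients of $G_a$ are Eisenstein series or their raised
derivatives, so $\cH$ annihilates them by definition.  This gives the
cyclic Manin relation.  To prove \eqref{eq:identity} we use two functions
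$K_1,K_2$ on $\R^2/\Z^2$, with Fourier coefficients $\tau_\ell^{-1}$ and
$\tau_\ell^{-2}$.  By \eqref{eq:partial}, the cyclic sum of products of
$K_1$ equals the cyclic sum of $K_2$.  The Taylor series at $a$ of the
regular parts of $K_1$ and $K_2$ are $E_a$ and $G_a$.

The relations were found by Borisov and Gunnells for $\Gamma_1(N)$
\cite{BG1,BG2}.  Pa\c{s}ol \cite[\S\S3--4]{Pasol} starts from the
addition formulas for the Jacobi theta function and for $\wp$, which
reduce the problem to the squares $E_a(X)^2$.  He computes these squares
by the heat equation, once for $a\ne0$ and once for $a=0$, and uses the
theorem of \cite[Proposition~3.8]{BG1} that $E_{1,a}^2$ is Eisenstein.
The cyclic relation is then checked in three cases.  Khuri-Makdisi and
Raji \cite[Theorem~2.8]{KMR} prove, for all parameters, that the cyclic
sum is orthogonal to cusp forms.  They unfold a Petersson product along
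both Eisenstein series, establish convergence, express the resulting
integrals as periods, and apply the period relations.  The proof below
needs no addition formula, no computation of squares, no Petersson
product, and no previously known relation among products.  Beyond the
facts required to define $\mu$, it uses only Fourier series on a torus.

Several of its ingredients have precedents.  The use of
\eqref{eq:partial} is Eisenstein's; see \cite{Weil}, the introduction of
\cite{BCG}, and, at level one, \cite{HST}.  Khuri-Makdisi \cite{KMfake}
gives formal derivations of the product relations that ignore
convergence, and points out that they can produce false statements.
The identity between $K_1$ and $K_2$ (Proposition~\ref{prop:three}) is
known.  It is the weight-two identity of Zhang
\cite[Corollary~1.4.9]{Zhang}, and $K_2$ already occurs in Sczech's work
on elliptic Dedekind sums \cite{Sczech}.  Xu \cite{Xu} treats such series
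as currents, and Branchereau \cite{Branchereau} obtains weight-two
relations from a theta lift.  The correspondence between partial fractions
of Fourier indices and Fay identities is familiar in the theory of modular
graph forms \cite[\S6.3]{Gerken}.  Closest to our passage to higher weight
is the work of Brunault \cite{Brunault}, who differentiates with respect
to the parameters and finds the exact remainder for series twisted by
additive characters, when the parameters are nonzero.  Taylor expansion
with $\bar z$ held fixed is taken from \cite{Pasol}, and
\eqref{eq:identity} can also be assembled from the separate formulas of
that paper.  Our contribution is the direct and uniform derivation.

Section~\ref{sec:series} fixes the definitions and introduces $K_1$ and
$K_2$.  Section~\ref{sec:quadratic} proves Theorem~\ref{thm:identity},
and Section~\ref{sec:symbol} deduces Theorem~\ref{thm:main}.  We do not
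revisit the comparison theorems and applications of \cite{Pasol}.

\section{Coefficient modules and Kronecker series}\label{sec:series}

\subsection{Holomorphic projection}

Write $M_k(\Gamma)$ for the holomorphic modular forms of weight $k\ge1$
on a congruence subgroup $\Gamma$, and $\cE_k(\Gamma)$ for the Eisenstein
subspace.  Put $\cC_k(\Gamma)=M_k(\Gamma)/\cE_k(\Gamma)$.  The definition
of $\mu$ rests on two classical results, and we use no others about
modular forms.

The first is due to Hecke \cite{Hecke}.  For $a\in N^{-1}\Z^2$,
\begin{equation}\label{eq:Hecke}
 E_{k,a}\in\cE_k(\Gamma(N))\quad(k\ne2),\qquad
 E_{2,a}-E_{2,0}\in\cE_2(\Gamma(N)),
\end{equation}
and $E_{2,0}$ is the nearly holomorphic Eisenstein series of weight two
and level one.  The second is Shimura's structure theorem \cite{Shimura}.
The space of nearly holomorphic modular forms of weight $k$ on $\Gamma$ is
\begin{equation}\label{eq:Shimura}
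 M_k(\Gamma)\ \oplus\bigoplus_{1\le j<k/2}\delta^jM_{k-2j}(\Gamma)
 \ \oplus\ \C\,\delta^{k/2-1}E_{2,0},
\end{equation}
where $\delta^j$ is the iterated raising operator and the last summand
is present only for even $k$.

By definition, $\cH$ projects \eqref{eq:Shimura} to its first summand and
then to $\cC_k(\Gamma)$.  It is compatible with shrinking $\Gamma$.  From
\eqref{eq:Hecke} and \eqref{eq:Shimura} we read off
\begin{equation}\label{eq:kill}
 \cH(E_{k,a})=0,\qquad \cH(\delta_kE_{k,a})=0
 \qquad(k\ge1,\ a\in\Q^2).
\end{equation}
The coefficient module in Theorem~\ref{thm:main} is
\[
 \scrC_2=\varinjlim_\Gamma\prod_{i,j\ge0}\cC_{i+j+2}(\Gamma)X^iY^j.
\]

\subsection{Distributions and the group action}

The group $\cS(\Q^n)$ of test functions is the $\Z$-span of the
characteristic functions of the cosets $a+r\Z^n$, with $a\in\Q^n$ and
$r\in\Q^\times$.  A distribution is a homomorphism defined on this group.
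The sums \eqref{eq:E} are linear in the characteristic function of $V$,
and $\cS(\Mat(\Q))=\cS(\Q^2)\otimes\cS(\Q^2)$.  Hence \eqref{eq:mu} does
define a distribution.  As in \cite{Pasol}, a matrix $\gamma\in\G(\Q)$
acts on the left of $\nu\in\Dist(\Mat(\Q),\scrC_2)$ by
\begin{equation}\label{eq:action}
 (\gamma\nu)(U)(X,Y)=\det(\gamma)\,\nu(U\gamma)\bigl((X,Y)\gamma\bigr).
\end{equation}
Replacing $v$ by $\alpha v$ in \eqref{eq:E} shows that
\begin{equation}\label{eq:scale}
 \alpha E_{\alpha V}(\alpha X)=E_V(X)\qquad(\alpha\in\Q^\times).
\end{equation}

\subsection{Two functions on the torus}

This subsection is the classical continuation of \eqref{eq:E}
\cite[Chapter~VIII]{Weil}.  We give the details, since they also describe
the behaviour at the origin.

Let $\T=\R^2/\Z^2$.  We use $(u,\tau)\in\R^2\times\Hh$ as coordinates, so
that $\delta_k$ always acts with $u$ fixed.  Put
\begin{equation}\label{eq:partial-z}
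 z=\tau_u,\qquad
 \kappa=\frac{\pi}{\operatorname{Im}\tau}=\frac{2\pi i}{\tau-\bar\tau},
 \qquad
 \partial=\frac{\partial_{u_1}-\bar\tau\,\partial_{u_2}}{\tau-\bar\tau}.
\end{equation}
Then $\partial z=1$ and $\partial\bar z=0$.  Since
$\chi_\ell(u)=\exp(\kappa\tau_\ell\bar z-\kappa\bar\tau_\ell z)$, we have
$\partial\chi_\ell=-\kappa\bar\tau_\ell\chi_\ell$.  For $f$ smooth near
$u=0$, write
\[
 \Tay f=\sum_{n\ge0}(\partial^nf)(0)\frac{X^n}{n!}.
\]

For $k\ge0$ and $t>0$, put
\begin{equation}\label{eq:Poisson}
 \begin{aligned}
 \Theta_k(u,t)&=\sum_{v\in u+\Z^2}\bar\tau_v^{\,k}e^{-t|\tau_v|^2}\\
 &=\Bigl(\frac\kappa t\Bigr)^{k+1}\sum_{\ell\in\Z^2}
   \bar\tau_\ell^{\,k}e^{-\kappa^2|\tau_\ell|^2/t}\chi_\ell(u).
 \end{aligned}
\end{equation}
The second equality is Poisson summation for a Gaussian when $k=0$, and
follows in general by applying $(-\partial/t)^k$.

Suppose $k\ge1$.  The term $\ell=0$ then vanishes, so $\Theta_k$ decays
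exponentially in $1/t$ as $t\to0$.  By the first sum, it decays
exponentially as $t\to\infty$ when $u\notin\Z^2$.  The same is true for $u$
near zero once the term $v=u$ is removed, and that term vanishes at $u=0$.
These estimates are locally uniform in $(u,\tau)$ and hold for all
derivatives in these variables.

In particular, for $a\in\Q^2$ the two integrals below are entire in $s$.
For large $\operatorname{Re}s$, termwise integration of the first and
second sums in \eqref{eq:Poisson} gives, respectively,
\begin{align*}
 \int_0^\infty\Theta_k(a,t)t^{k-1+s}\,dt
 &=\Gamma(k+s)\sum_{0\ne v\in a+\Z^2}\tau_v^{-k}|\tau_v|^{-2s},\\
 \kappa^{1+2s}\int_0^\infty\Theta_2(a,t)t^{-s}\,dt
 &=\Gamma(2+s)\sum_{\ell\ne0}\chi_\ell(a)\tau_\ell^{-2}|\tau_\ell|^{-2s}.
\end{align*}
Split the last sum into classes modulo $N$, where $Na\in\Z^2$, and
continue to $s=0$.  We obtain
\begin{equation}\label{eq:Mellin}
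 \int_0^\infty\Theta_k(a,t)t^{k-1}\,dt=(k-1)!\,E_{k,a},\qquad
 \kappa\int_0^\infty\Theta_2(a,t)\,dt=F_a.
\end{equation}

For $j=1,2$ and $u\notin\Z^2$, define
\[
 K_j(u)=\kappa^{j-1}\int_0^\infty\Theta_j(u,t)\,dt.
\]
The contributions of the term $v=u$ to these integrals are
\[
 P_1(u)=\frac1z,\qquad P_2(u)=\kappa\,\frac{\bar z}{z}.
\]
The \emph{regular part} of $K_j$ at $a\in\Q^2/\Z^2$ is
\begin{equation}\label{eq:regular}
 K_{j,a}(u)=K_j(a+u)-\epsilon_aP_j(u).
\end{equation}
Finally, put $h(\ell)=1/\tau_\ell$ for $\ell\ne0$, and $h(0)=0$.

\begin{lemma}\label{lem:K}
Let $j\in\{1,2\}$ and $a\in\Q^2/\Z^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item As functions of $(u,\tau)$, $K_j$ is smooth for $u\notin\Z^2$ and
 $K_{j,a}$ extends smoothly across $u=0$.
 \item $\Tay K_{1,a}=E_a(X)$ and $K_{2,a}(0)=F_a$.
 \item $K_j$ is integrable on $\T$, and its Fourier coefficient at
 $\chi_\ell$ is $h(\ell)^j$.
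\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $P_j$ amounts to removing the term $v=u$ from $\Theta_j$.
That term and its derivatives stay bounded as $t\to0$.  The estimates
above therefore allow differentiation under the integral sign, which
proves (i).

The operator $\partial$ multiplies $\bar\tau_v^{\,k}e^{-t|\tau_v|^2}$ by
$-t\bar\tau_v$.  Thus the removed term and its images under $\partial^n$
vanish at $u=0$, and for every $a$
\[
 (\partial^nK_{j,a})(0)
 =\kappa^{j-1}\int_0^\infty\Theta_{j+n}(a,t)(-t)^n\,dt.
\]
Now \eqref{eq:Mellin} gives (ii).

The $L^1(\T)$-norm of $\Theta_j$ is bounded for $t\le1$, and is at most
$\int_{\R^2}|\tau_v|^je^{-t|\tau_v|^2}dv=O(t^{-1-j/2})$ for $t\ge1$.
By Fubini's theorem and \eqref{eq:Poisson}, $K_j$ is integrable with mean
zero, and its coefficient at $\ell\ne0$ is
\[
 \kappa^{2j}\bar\tau_\ell^{\,j}\int_0^\infty
 e^{-\kappa^2|\tau_\ell|^2/t}\,t^{-j-1}\,dt
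 =(j-1)!\,\tau_\ell^{-j}=h(\ell)^j.\qedhere
\]
\end{proof}

\section{The quadratic identity and its projection}\label{sec:quadratic}

\subsection{Comparison of Fourier coefficients}

Both results of this subsection come from Lemma~\ref{lem:K}(iii).

\begin{proposition}[Three-term identity]\label{prop:three}
If $u,v,w\in\T$ are nonzero and $u+v+w=0$, then
\begin{equation}\label{eq:three}
 \begin{split}
 K_1(u)K_1(v)+K_1(v)K_1(w)&+K_1(w)K_1(u)\\
 &=K_2(u)+K_2(v)+K_2(w).
 \end{split}
\end{equation}
\end{proposition}

\begin{proof}
Regard both sides as functions of $(u,v)\in\T^2$.  The maps
$(u,v)\mapsto(v,w)$ and $(u,v)\mapsto(w,u)$ are automorphisms of $\T^2$
and preserve its Haar measure.  So each term on the left is a product of
integrable functions of two independent variables, and is itself
integrable.  Since
\[
 \chi_\ell(u)\chi_m(v)=\chi_{m-\ell}(v)\chi_{-\ell}(w)
 =\chi_{-m}(w)\chi_{\ell-m}(u),
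\]
the coefficient of this character on the left is
\[
 h(\ell)h(m)+h(m-\ell)h(-\ell)+h(-m)h(\ell-m).
\]
As $h$ is odd, this equals
\begin{equation}\label{eq:coefficient}
 h(\ell)h(m)+h(m-\ell)\bigl(h(m)-h(\ell)\bigr).
\end{equation}
The coefficient on the right is
\[
 \one_{m=0}\,h(\ell)^2+\one_{\ell=0}\,h(m)^2+\one_{\ell=m}\,h(\ell)^2.
\]
If $\ell$, $m$, and $m-\ell$ are nonzero, then
$h(m)-h(\ell)=-\tau_{m-\ell}h(\ell)h(m)$, and both coefficients vanish.
Substituting $m=0$, $\ell=0$, or $\ell=m$ in \eqref{eq:coefficient} shows
that they agree in the remaining cases too.  Hence \eqref{eq:three} holds
almost everywhere, and by continuity wherever $u,v,w\ne0$.
\end{proof}

\begin{proposition}[Taylor series of the remainder]\label{prop:remainder}
For every $a\in\Q^2/\Z^2$, one has $\Tay K_{2,a}=G_a(X)$.
\end{proposition}

\begin{proof}
For a fixed nonzero $v\in\R^2$,
\begin{equation}\label{eq:raise}
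 2\pi i\,\delta_1\Bigl(\frac1{\tau_v}\Bigr)
 =\kappa\,\frac{\tau_v-v_1(\tau-\bar\tau)}{\tau_v^2}
 =\kappa\,\frac{\bar\tau_v}{\tau_v^2}.
\end{equation}
Taking $v=\ell$ gives
$\partial\bigl(h(\ell)^2\chi_\ell\bigr)
 =-2\pi i\,\delta_1\bigl(h(\ell)\chi_\ell\bigr)$.
The coefficients $h(\ell)^j$ are bounded, locally uniformly in $\tau$.
The Fourier series of $K_j$ therefore converges to $K_j$ as a generalized
function on $\T\times\Hh$, and may be differentiated termwise.  Hence
$\partial K_2=-2\pi i\,\delta_1K_1$, and this holds pointwise for
$u\notin\Z^2$, where both sides are smooth.

Taking $v=u$ in \eqref{eq:raise} gives the same equation for the singular
parts: $\partial P_2=-2\pi i\,\delta_1P_1$.  By subtraction and continuity,
\[
 \partial K_{2,a}=-2\pi i\,\delta_1K_{1,a}
\]
on a full neighbourhood of $u=0$.

By \eqref{eq:partial-z}, the operator $(\tau-\bar\tau)\partial$ commutes
with $\partial_\tau$, whence $\partial\delta_k=\delta_{k+1}\partial$.
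For $n\ge1$, Lemma~\ref{lem:K}(ii) now gives
\[
 (\partial^nK_{2,a})(0)
 =-2\pi i\,\delta_n\bigl((\partial^{n-1}K_{1,a})(0)\bigr)
 =2\pi i\,(-1)^n(n-1)!\,\delta_nE_{n,a}.
\]
The constant term is $F_a$ by the same lemma.
\end{proof}

\subsection{Expansion at a torsion point}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Fix $\tau$.  For small $u,v\in\R^2$, put $w=-u-v$ and
$(z_1,z_2,z_3)=(\tau_u,\tau_v,\tau_w)$.  Apply \eqref{eq:three} at
$(a+u,b+v,c+w)$.  By \eqref{eq:regular}, for $z_1z_2z_3\ne0$ it reads
\[
 \sum_{\cyc}\Bigl(\frac{\epsilon_a}{z_1}+K_{1,a}(u)\Bigr)
            \Bigl(\frac{\epsilon_b}{z_2}+K_{1,b}(v)\Bigr)
 =\sum_{\cyc}\Bigl(\epsilon_a\kappa\,\frac{\bar z_1}{z_1}
                    +K_{2,a}(u)\Bigr).
\]
After multiplication by $z_1z_2z_3$, this is an equality of smooth
functions near the origin.  Take their Taylor series in
$z_1,z_2,\bar z_1,\bar z_2$ and substitute
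\[
 z_1\mapsto X,\qquad z_2\mapsto Y,\qquad \bar z_1,\bar z_2\mapsto0.
\]
This operation is a ring homomorphism from smooth germs to $\C[[X,Y]]$.
It sends $z_3$ to $Z$ and $\bar z_3$ to zero, so it kills
$\bar z_1z_2z_3$ and its cyclic permutations.  By Lemma~\ref{lem:K}(ii) and
Proposition~\ref{prop:remainder}, it sends $K_{1,a}(u)$ to $E_a(X)$ and
$K_{2,a}(u)$ to $G_a(X)$, and likewise for $(b,v,Y)$ and $(c,w,Z)$.  The
result is \eqref{eq:identity} multiplied by $XYZ$.
\end{proof}

\begin{corollary}[Projected cyclic sum]\label{cor:cyclic}
With the notation of Theorem~\ref{thm:identity}, the series
\[
 Q=E_a(X)E_b(Y)+E_b(Y)E_c(Z)+E_c(Z)E_a(X)
\]
satisfies $\cH(Q)=0$.
\end{corollary}

\begin{proof}
Clearing denominators in \eqref{eq:identity} gives
\[
 XYZ\,Q=\sum_{\cyc}\Bigl(XYZ\,G_a(X)
   -\epsilon_aYZ\bigl(E_b(Y)+E_c(Z)\bigr)\Bigr)
   -\sum_{\cyc}\epsilon_a\epsilon_bZ.
\]
If two of $a,b,c$ vanish, so does the third.  The last sum is therefore
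$\epsilon_a\epsilon_b\epsilon_c(X+Y+Z)=0$.  In what remains, the
coefficients in total degree $d$ are nearly holomorphic of weight $d-1$ on
$\Gamma(N)$, and \eqref{eq:kill} shows that $\cH$ kills those on the right.
By linearity, $XYZ\,\cH(Q)=0$.  Multiplication by a nonzero polynomial is
injective on power series with coefficients in a complex vector space, so
$\cH(Q)=0$.
\end{proof}

\begin{remark}
Two special cases check the normalization.  For $b=0$ and $c=-a\ne0$, the
degree-zero part of \eqref{eq:identity} is
\[
 E_{1,a}^2=E_{2,a}-E_{2,0}-2F_a.
\]
Thus the weight-two theorem of Borisov and Gunnells used in \cite{Pasol}
is here a consequence.  For $a=b=c=0$, the degree-two part is Ramanujan's
equation $2\pi i\,\delta_2E_{2,0}=5E_{4,0}-E_{2,0}^2$.
\end{remark}

\section{Construction of the symbol}\label{sec:symbol}

The remaining steps are formal and standard; compare \cite[\S4]{Pasol}.
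Put
\[
 S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 R=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\]

\begin{proposition}[Torus and Manin relations]\label{prop:Manin}
Every diagonal matrix in $\G(\Q)$ fixes $\mu$, and
\[
 (1+S)\mu=0,\qquad(1+R+R^2)\mu=0.
\]
\end{proposition}

\begin{proof}
Let $U=V_1\times V_2$ be a product of lattice cosets.  By
\eqref{eq:action} and \eqref{eq:scale},
\begin{align*}
 (\operatorname{diag}(\alpha,\beta)\mu)(U)
 &=\alpha\beta\,\cH\bigl(E_{\alpha V_1}(\alpha X)E_{\beta V_2}(\beta Y)\bigr)
 =\mu(U),\\
 (S\mu)(U)&=\cH\bigl(E_{V_2}(Y)E_{-V_1}(-X)\bigr)=-\mu(U).
\end{align*}
Scalar matrices are central and fix $\mu$, so they fix $(1+R+R^2)\mu$.
It is therefore enough to evaluate this distribution on
$U=(a+\Z^2)\times(b+\Z^2)$.  With $c=-a-b$, right multiplication by $R$
acts by
\[
 (a,b)\mapsto(b,c)\mapsto(c,a),\qquad (X,Y)\mapsto(Y,Z)\mapsto(Z,X).
\]
The value on $U$ is thus $\cH(Q)$, which vanishes by
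Corollary~\ref{cor:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For distinct cusps $p,q$, put $\Psi(p,q)=g\mu$, where $g\in\G(\Q)$
satisfies $g\infty=p$ and $g0=q$.  Put $\Psi(p,p)=0$.  The matrix $g$ is
unique up to a diagonal factor on the right, so $\Psi$ is well defined by
Proposition~\ref{prop:Manin}.  By construction,
$\Psi(\gamma p,\gamma q)=\gamma\Psi(p,q)$.

Since $S$ interchanges $\infty$ and $0$, we have
$\Psi(q,p)=gS\mu=-\Psi(p,q)$.  The matrix $R$ permutes $\infty,0,1$
cyclically.  Given three distinct cusps $p,q,r$, we may choose $g$ with
$g1=r$ as well, and then
\[
 \Psi(p,q)+\Psi(q,r)+\Psi(r,p)=g(1+R+R^2)\mu=0.
\]
It follows that $\Psi(p,q)=\Psi(p,\infty)-\Psi(q,\infty)$ for all $p,q$.
Hence the homomorphism
\[
 \Phi\Bigl(\sum_pn_p[p]\Bigr)=\sum_pn_p\Psi(p,\infty)
\]
on $\Delta_0$ satisfies $\Phi([p]-[q])=\Psi(p,q)$.  It is equivariant, and
$\Phi(D_\infty)=\mu$.  It is unique because the translates of $D_\infty$
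generate $\Delta_0$.
\end{proof}

\end{document}
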